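\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,tikz}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\newtheorem{mainresult}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\TTT}{T_{\aleph_0}\!\ast t}
\newcommand{\hF}{\breve F}
\newcommand{\minor}{\preccurlyeq}

\begin{document}

\title[Infinite degrees, the Farey graph and $\TTT$]{Infinite degrees and
2-connectivity force the Farey graph or $T_{\aleph_0}\!\ast t$ as a minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kurkofka's theorem that the Farey graph and $\TTT$ are
the unavoidable minors for infinite edge-connectivity. The proof works for all
2-connected graphs whose vertices have infinite degree.
\end{abstract}

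\maketitle

\section{Introduction}

\noindent The Farey graph $F$ grows from a triangle by gluing a new triangle onto
each outer edge, again and again. The graph $\TTT$ consists of the
$\aleph_0$-regular tree and one further vertex $t$ adjacent to the whole tree.
Both graphs are \emph{infinitely edge-connected}: they have more than one vertex
and cannot be disconnected by deleting finitely many edges. Kurkofka~\cite{K22}
discovered that no graph with this property can avoid them both.

\begin{mainresult}[Kurkofka]\label{thm:edge}
If $G$ is infinitely edge-connected, then $F$ or $\TTT$ is a minor of~$G$.
\end{mainresult}

Several related results have followed. Kurkofka~\cite{K21} showed that $F$ alone
suffices if no two vertices are joined by infinitely many independent paths.
Knappe and Kurkofka~\cite{KK} treated strong immersions, and Pitz, Real and
Schaut~\cite{PRS} treated uncountable edge-connectivity. For
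Theorem~\ref{thm:edge} itself, we know of no proof other than the original one.
That proof uses a spanning tree theorem of Bruhn and Diestel~\cite{BD}, recursive
pruning of trees, a chain of auxiliary minors, and separate infinite constructions
for $\TTT$ (two of them) and for~$F$. Much of this work serves to regain infinite
edge-connectivity after each step.

The point of this paper is that edge-connectivity can be forgotten at the outset.
Every block of an infinitely edge-connected graph satisfies the hypothesis of the
following theorem, and this weaker hypothesis is easy to maintain.

\begin{mainresult}\label{thm:degree}
If $G$ is 2-connected and all its vertices have infinite degree, then $F$ or
$\TTT$ is a minor of~$G$.
\end{mainresult}

\noindent The proof consists of one splitting lemma and one recursion, which
produces both minors. It quotes nothing beyond Menger's theorem and the existence
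of blocks. Theorem~\ref{thm:degree} also covers graphs with no infinitely
edge-connected subgraph, such as the Cartesian product of $T_{\aleph_0}$ with an
edge.

Two earlier arguments are close to ours. The plan of building a minor triangle by
triangle and passing to the limit is taken from~\cite{K22}, where it is used
for~$F$. In finite graphs, Dang and Thomas~\cite{DT} and Huynh, Joret, Micek and
Wood~\cite{HJMW} proved Seymour's conjecture that, given an apex-forest and an
outerplanar graph, every 2-connected graph of large enough path-width has one of
them as a minor. Theorem~\ref{thm:degree} is an infinite relative of this result.
The proof in~\cite{HJMW} classifies pairs of ears on a path and makes the outcome
uniform by a Ramsey argument; our three types of fork, and the choice of one type,
are counterparts of these steps.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:strategy} describes
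the plan. We prove the splitting lemma in Section~\ref{sec:forks} and the two
theorems in Section~\ref{sec:proof}. Section~\ref{sec:outlook} closes with a
question.

\section{Preliminaries}\label{sec:prelim}

\noindent Our terminology follows~\cite{D}. Graphs are simple, so loops and
parallel edges are suppressed after contractions. A \emph{model} of $H$ in $G$ is
a family of disjoint, non-empty, connected and possibly infinite \emph{branch
sets} $V_h\subseteq V(G)$, for $h\in V(H)$, such that $G$ has a $V_h$--$V_{h'}$
edge whenever $hh'\in E(H)$. If there is such a model, then $H$ is a \emph{minor}
of~$G$, written $H\minor G$. We write $\mathring P$ for a path $P$ without its
ends.

\subsection{The two graphs}

We use the recursive description of $F$ from~\cite{K22}. Let $\hF_0$ be a single
edge, and call this edge \emph{new}. To obtain $\hF_{n+1}$ from $\hF_n$, add for
each new edge $xy$ of $\hF_n$ a vertex $z$ and the edges $xz$ and~$zy$; the added
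edges are the new edges of $\hF_{n+1}$. The \emph{halved Farey graph} is
$\hF:=\bigcup_n\hF_n$, and $F$ consists of two copies of $\hF$ that share their
initial edge and nothing else.

Let $T_2$ be the rooted tree in which every vertex has two children, and let
$T_2\ast t$ arise by joining a further vertex $t$ to all its vertices. The first
half of the next lemma was observed in~\cite[Lemma~2.1]{K22}.

\begin{lemma}\label{lem:targets}
We have $F\minor\hF$ and $\TTT\minor T_2\ast t$.
\end{lemma}

\begin{proof}
Contracting the initial edge of $\hF$ yields~$F$. Contracting the edge from each
vertex of $T_2$ to its first child yields $T_{\aleph_0}$.
\end{proof}

\subsection{Connectivity}

By Menger's theorem, if $x,s,y$ are distinct vertices of a 2-connected graph, then
some $x$--$y$ path passes through~$s$. We need one more standard fact.

\begin{lemma}\label{lem:clique}
Every infinite graph with no $K^{\aleph_0}$ minor can be disconnected by deleting
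finitely many vertices.
\end{lemma}

\begin{proof}
Otherwise every subdivided $K^n$ extends to a subdivided $K^{n+1}$: pick an unused
vertex and join it to the branch vertices in turn, each time by a path whose inner
vertices are still unused. Repeating this gives a subdivided $K^{\aleph_0}$.
\end{proof}

\section{Overall proof strategy}\label{sec:strategy}

\noindent We work with 2-connected graphs that are rooted at an edge $xy$ and have
infinite degrees elsewhere, called lobes. Unless it has a $K^{\aleph_0}$ minor, a
lobe can be reduced to a triangle $xzy$ carrying two further lobes, each on $xz$
or on~$zy$. There are three ways to place these lobes (Figure~\ref{fig:forks}),
and by starting from a suitable lobe we can ensure that the same way is always
available. Now we iterate. If the two lobes sit on different edges, the triangles
form~$\hF$. If they sit on the same edge, the triangles form a binary tree with an
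apex.

\begin{figure}[ht]
\centering
\newcommand{\lobe}[4]{\filldraw[fill=black!20]
  (#1) to[bend left=#3] (#2) to[bend right=#4] (#1);}
\newcommand{\fork}[2]{\begin{tikzpicture}
  \coordinate (x) at (0,0); \coordinate (y) at (2,0); \coordinate (z) at (1,1.4);
  #1
  \draw[thick] (x)--(z)--(y)--cycle;
  \foreach \p in {x,y,z} \fill (\p) circle (1.8pt);
  \node[below] at (x) {$x$}; \node[below] at (y) {$y$};
  \node[above=3pt] at (z) {$z$}; \node at (1,-.7) {#2};
\end{tikzpicture}}
\fork{\lobe{x}{z}{85}{50}\lobe{x}{z}{36}{10}}{left}\qquad
\fork{\lobe{x}{z}{55}{12}\lobe{z}{y}{55}{12}}{mixed}\qquad
\fork{\lobe{z}{y}{85}{50}\lobe{z}{y}{36}{10}}{right}
\caption{The three types of fork, with the lobes shaded}\label{fig:forks}
\end{figure}

\section{Lobes and forks}\label{sec:forks}

\noindent A \emph{rooted graph} is a graph with an ordered pair of adjacent
vertices, its \emph{roots}. A graph $G$ rooted at $(x,y)$ \emph{contains} a graph
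$H$ rooted at $(x',y')$ if $H$ has a model in $G$ with $x\in V_{x'}$ and
$y\in V_{y'}$. This relation is transitive.

\begin{definition}[Lobe]
A \emph{lobe} is a 2-connected graph $L$, rooted at $(x,y)$ say, whose
\emph{interior} $L-x-y$ is connected and has only vertices of infinite degree.
\end{definition}

\begin{lemma}\label{lem:component}
Let $G$ be 2-connected, let $U$ be a finite set of at least two vertices, and let
$D$ be a component of $G-U$ whose vertices have infinite degree in~$G$.
\begin{enumerate}
\item $D$ is infinite and has at least two neighbours in~$U$.
\item If contracting some edges of $G-D$ (possibly none) turns the neighbourhood
of $D$ into a pair of adjacent vertices, then $D$ and this pair induce a lobe with
interior~$D$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $U$ is finite, the vertices of $D$ have infinite degree in~$D$. Since $G$ is
2-connected, (i) follows. In~(ii), neither root is a cutvertex, because $D$ is
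connected and has the other root as a neighbour. No $c\in D$ is a cutvertex
either: as $G-c$ is connected, every component of $D-c$ has a neighbour in~$U$,
and hence is adjacent to a root after the contractions.
\end{proof}

\begin{definition}[Fork]
A \emph{fork} rooted at $(x,y)$ is the union of a triangle $xzy$ and two lobes,
each rooted at $(x,z)$ or at $(z,y)$, whose interiors are disjoint from each other
and from the triangle. Its \emph{type} is \emph{left} if both lobes are rooted at
$(x,z)$, \emph{right} if both are rooted at $(z,y)$, and \emph{mixed} otherwise.
\end{definition}

\noindent A fork contains each of its two lobes, as we see by contracting $zy$
or~$xz$. Here is the splitting lemma.

\begin{lemma}\label{lem:fork}
Every lobe with no $K^{\aleph_0}$ minor contains a fork.
\end{lemma}

\begin{proof}
Let $L$ be such a lobe, with roots $(x,y)$ and interior~$C$. By
Lemma~\ref{lem:clique}, some finite vertex set $S$ disconnects~$C$. We use
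induction on~$|S|$. Since $C$ is connected, $S$ is non-empty. Let $P$ be an
$x$--$y$ path in $L$ through a vertex of~$S$.

\smallskip
\emph{Step 1: finding two components.}
Suppose that the infinite graph $D:=L-P$ is connected. By
Lemma~\ref{lem:component}(i), some edge $e$ of $P$ is such that $D$ has neighbours
in both components of $P-e$. Contract all the other edges of~$P$. By
Lemma~\ref{lem:component}(ii) the result is a lobe $L'$ with interior~$D$, and $L$
contains~$L'$. The components of $C-S$ are infinite, so they all meet~$D$. Hence
$D$ is disconnected by $S\cap V(D)$, which is smaller than~$S$. By induction $L'$
contains a fork, and so does~$L$.

We may therefore assume that $L-P$ has two distinct components $D_1$ and~$D_2$.

\smallskip
\emph{Step 2: the triangle.}
Since $C$ is connected, both $D_i$ have a neighbour on~$\mathring P$. Let $Z$ be a
minimal subpath of $\mathring P$ that includes a neighbour of each. Then each
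$D_i$ has exactly one neighbour on~$Z$. This is clear if $Z$ is a single vertex.
Otherwise, by minimality, one end of $Z$ is the only neighbour of $D_1$ on~$Z$,
and the other end is the only neighbour of~$D_2$. By
Lemma~\ref{lem:component}(i), each $D_i$ also has a neighbour on $P-Z$.

Contract $Z$ to a vertex~$z$, and the two components of $P-Z$ onto $x$ and~$y$. As
$xy$ is an edge, we obtain a triangle $xzy$. Each $D_i$ is adjacent to $z$ and to
at least one of $x$ and~$y$.

\smallskip
\emph{Step 3: the two lobes.}
We treat $D_1$ and $D_2$ separately, finding in each the interior of a lobe rooted
at $(x,z)$ or $(z,y)$. Let $D$ be one of them. By symmetry we may assume that $D$
is adjacent to~$y$. If the graph $B$ induced by $D$, $z$ and $y$ is 2-connected,
then it is a lobe rooted at $(z,y)$.

If not, then $B$ has a cutvertex~$c$. It lies in~$D$, because $D$ is connected and
adjacent to both $z$ and~$y$. Let $D'$ be a component of $B-c$ other than the one
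with the edge~$zy$. Then $D'$ is a component of $D-c$ adjacent to neither $z$
nor~$y$. In particular it is a component of $L-P-c$, so by
Lemma~\ref{lem:component}(i) its neighbours are now exactly $c$ and~$x$. The graph
$D-D'$ is connected and includes both $c$ and a neighbour of~$z$. Contract it
onto~$z$. By Lemma~\ref{lem:component}(ii), $D'$ becomes the interior of a lobe
rooted at $(x,z)$.

What we do in one $D_i$ does not affect the other. So the triangle and the two
lobes form a fork contained in~$L$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
As $F$ and $\TTT$ are countable, we may assume that $G$ has no $K^{\aleph_0}$
minor. By Lemma~\ref{lem:component}, any edge $xy$ of $G$ and any component of
$G-x-y$ induce a lobe. Among all lobes that are minors of~$G$, choose one, $M$,
that contains forks of as few types as possible. By Lemma~\ref{lem:fork} it
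contains a fork, of type $\tau$ say. Then
\begin{equation}\tag{$*$}\label{eq:type}
\text{every lobe contained in $M$ contains a fork of type $\tau$.}
\end{equation}
Indeed, every fork contained in such a lobe is contained in~$M$, and by the choice
of $M$ the lobe cannot have fewer types of fork than $M$ has.

We now define graphs $G_n$ with finite subgraphs $H_n$ such that $G_n$ is the
union of $H_n$ and $2^n$ lobes. Each of these lobes will be contained in $M$ and
rooted at the ends of an edge of~$H_n$, and their interiors will be disjoint from
each other and from~$H_n$. Let $G_0:=M$, and let $H_0$ be the edge between its
roots $(x,y)$. Given $G_n$, use~\eqref{eq:type} to replace each of its $2^n$ lobes
by a fork of type $\tau$ that it contains, keeping the roots. This gives
$G_{n+1}$, and $H_{n+1}$ is the union of $H_n$ with the triangles of these forks.
The lobes of the forks are again contained in~$M$, so the recursion continues.

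We claim that $H:=\bigcup_nH_n$ is a minor of~$M$; the argument is that
of~\cite[Lemma~5.12]{K22}. The models of the forks combine to a model of $G_{n+1}$
in~$G_n$: the branch set of a vertex $v\in H_n$ consists of $v$ and its branch
sets in all the lobes that have $v$ as a root. Composing these models, we obtain a
model of every $G_n$ in~$M$. Since $v$ lies in its own branch set at each step,
its branch sets in $M$ increase with~$n$. Take their union, for each $v\in H$.
These unions are connected, pairwise disjoint and joined by the required edges,
because this holds at every stage. Thus $H\minor M\minor G$.

It remains to identify~$H$. If $\tau$ is mixed, then inductively $H_n=\hF_n$, with
one lobe on each new edge. So $H=\hF$.

If $\tau$ is right, then all our lobes have $y$ as their second root. Replacing a
lobe rooted at $(v,y)$ adds a vertex $z$ adjacent to $v$ and~$y$, which we call a
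child of~$v$, and creates two lobes rooted at $(z,y)$. So $x$ has one child, and
every added vertex has two. Hence $H-x$ is a copy of $T_2\ast t$ with $t=y$. The
case that $\tau$ is left is symmetric.

In each case, Lemma~\ref{lem:targets} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $B$ be a block of $G$ that has an edge. Every path of $G$ with both ends in
$B$ lies in~$B$, so $B$ is infinitely edge-connected too. Hence all degrees in $B$
are infinite, and $B$ is 2-connected. Apply Theorem~\ref{thm:degree} to~$B$.
\end{proof}

\section{Outlook}\label{sec:outlook}

\noindent Among connected graphs whose vertices have infinite degree, the tree
$T_{\aleph_0}$ is unavoidable, even as a subgraph. Theorem~\ref{thm:degree} settles
the 2-connected case, which suggests the following question.

\begin{problem}
Let $k\ge3$. Is there a finite set of $k$-connected graphs of infinite minimum
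degree such that every $k$-connected graph of infinite minimum degree has a minor
in this set?
\end{problem}

\end{document}
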